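# Non-definability of regular languages by two quantifier blocks over modular counting with arbitrary predicates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sentences $\exists\bar x\,\forall\bar y\,\theta$ over words, where $\theta$ is a Boolean combination of atomic formulas and of formulas that count tuples of positions modulo $m$. Call this logic $\Sigma_2\mathrm{MOD}_m$. For every modulus, prime or composite, we prove that

$$\Sigma_2\mathrm{MOD}_m[\mathrm{arb}]\cap\mathrm{REG}=\Sigma_2\mathrm{MOD}_m[\mathrm{reg}].$$

This is Straubing's conjecture for the fragment. For regular languages with a neutral letter, the order predicate suffices. Definability is decidable. Every regular language that is not definable needs top fan-in $2^{n^{\Omega(1)}}$, at infinitely many lengths, in $\mathrm{OR}\circ\mathrm{AND}\circ\mathrm{ANY}_{O(1)}\circ\mathrm{MOD}_m\circ\mathrm{AND}_{O(1)}$ circuits. We also determine the groups whose word problems are definable when first-order formulas may occur inside the counting. The main tool is a density theorem of Hales–Jewett type for arbitrarily large systems of polynomial constraints modulo $m$.

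## 1 Introduction

A letter is *neutral* for a language if inserting or deleting it never affects membership. The Crane Beach conjecture predicted that, for such languages, numerical predicates add nothing to the order. It fails for first-order logic with addition and multiplication [4]. Krebs and Sreejith [15] proved it for all monoid quantifiers when the predicates are order and addition. They named lower bounds with arbitrary predicates as the eventual goal, and asked whether the collapse survives on a restricted family such as the regular languages.

For regular languages this is Straubing's conjecture [22]: a regular language that is definable with arbitrary numerical predicates should be definable, with the same kind of quantifiers, from regular ones. It holds for first-order logic, also with counting modulo one prime [3, 22]. It holds for Boolean combinations of sentences with a single quantifier block, modular blocks included [23]. Barloy, Cadilhac, Paperman and Zeume [2] proved it for $\Sigma_2$ on languages with a neutral letter. With composite moduli and unrestricted nesting, it would separate $\mathrm{CC}^0$ from $\mathrm{ACC}^0$ and $\mathrm{ACC}^0$ from $\mathrm{NC}^1$.

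We prove the conjecture for two blocks of ordinary quantifiers placed over one block of modular quantifiers. The modulus is arbitrary, and no neutral letter is needed.

In circuit terms, the difficulty is a conjunction of constraints $P_i(x)\in C_i$, where the $P_i$ are polynomial maps modulo $m$. There may be any number of constraints, and the sets $C_i$ are arbitrary. Chattopadhyay and Wigderson [7] and Chattopadhyay and Lovett [6] bounded the correlation of *linear* systems of this kind with counting modulo a coprime number. Chen and Papakonstantinou [8] treated polynomial *equations*. Gowers and Karam [12] approximated systems of polynomial constraints over one prime field by systems of bounded complexity. Our lower bound allows any constant degree, any modulus and any accepting sets. It applies to every regular language outside $\Sigma_2\mathrm{MOD}_m[\mathrm{reg}]$, and some of these are star-free.

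The proof has three steps.

1. Let $X$ be a set of words of equal length. A system that contains a $2^{-n^\varepsilon}$ fraction of $X^n$ contains a *line*. Along a line one segment runs through $X$, and each other segment depends on boundedly many of its letters. The bound does not depend on $X$ (Lemma 7).
2. Using that independence, we choose $X$ by Ramsey's theorem so that the system must also accept a word with exactly one prescribed faulty segment. This forces an inequality in the syntactic monoid (Lemma 9).
3. The inequality yields a formula with regular predicates (Lemma 10).

The first step is the main contribution. It builds on the idea of making polynomials constant on large subcubes, found in [24] and [9]. The second uses the method of limits [14, 2] and a Ramsey argument of the kind used for nilpotent programs in [5]. The third adapts the factorization forest argument of Pin and Weil [17] and the treatment of successor by Place and Zeitoun [18].

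Section 3 states the results. Section 4 derives the main theorem from Lemma 7, and Section 5 proves that lemma.

## 2 Preliminaries

We disregard whether a language contains the empty word. The regular languages form the class $\mathrm{REG}$, and the languages with a neutral letter form $\mathbf N$. We write $\mathrm{arb}$ for all numerical predicates. The set $\mathrm{reg}$ consists of order, successor, the predicates for the first and last position, and all predicates $x\equiv i \pmod q$.

Fix $m\ge2$. A *modular formula* says that the number of tuples $\bar z$ satisfying a quantifier-free formula is congruent to a given residue modulo $m$. It may have free variables. The logic $\Sigma_2\mathrm{MOD}_m[\mathcal R]$ consists of the sentences $\exists\bar x\,\forall\bar y\,\theta$, where $\theta$ is a Boolean combination of atomic and modular formulas with numerical predicates from $\mathcal R$. Allowing first-order formulas in place of all atomic formulas, also inside the counting, gives $\Sigma_2\mathrm{MOD}_m\mathrm{FO}[\mathcal R]$. With predicates from $\mathrm{reg}$, these logics define only regular languages [22].

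**Systems.** A map from $\Sigma^n$ to an abelian group has *degree at most $d$* if it is a sum of maps that each depend on at most $d$ positions. For $k,d\geq1$, a *$(k,d)$-constraint* is a condition $P(x)\in C$, where $P:\Sigma^n\to\mathbb Z_m^k$ has degree at most $d$ and $C\subseteq\mathbb Z_m^k$. A *$(k,d)$-system* is the solution set of any family of such constraints.

A language $L$ is *coverable* if there are $k,d$ such that, for every $\varepsilon>0$ and all large $n$, the set $L\cap\Sigma^n$ is a union of at most $2^{n^\varepsilon}$ $(k,d)$-systems.

**Lemma 1.** *Every language in $\Sigma_2\mathrm{MOD}_m[\mathrm{arb}]$ is coverable. A language that is coverable modulo $m$ is coverable modulo the product $m_0$ of the primes dividing $m$.*

*Proof.* Fix $n$ and values for $\bar x,\bar y$. Each atomic or modular subformula of $\theta$ is decided by the residue of one map of bounded degree. So $\theta$ is a constraint, $\forall\bar y\,\theta$ is a system, and the sentence is a union of polynomially many systems.

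For the second claim, write a coordinate of $P(x)$ as the residue of the number $N(x)$ of true statements in a list, each statement concerning at most $d$ positions. Then $\binom{N(x)}j$ has degree at most $dj$. By Lucas' theorem, $\binom N{p^i}\bmod p$ is the $i$th digit of $N$ in base $p$. Hence the residues $\binom Nj\bmod m_0$ for $1\le j\le m$ determine $N\bmod m$. ∎

Counting modulo $m_0$ is expressible by counting modulo $m$. It therefore suffices to prove our results for $m_0$, and **from now on $m$ is squarefree**.

**Trivial words.** Let $A$ be an alphabet, and let $\binom wu$ count the occurrences of $u$ as a scattered subword of $w$. Send each letter $a$ to $1+a$ in the ring of noncommuting polynomials over $\mathbb Z_m$, truncated above degree $D$. A word $w$ is then sent to $\sum_{|u|\le D}\binom wu u$.

The image of $A^*$ is a finite group $G_D$. It is *$m$-nilpotent*, by which we mean a direct product of $p$-groups with $p\mid m$. Conversely, every morphism from $A^*$ to a finite $m$-nilpotent group factors through some $G_D$, by Eilenberg's theorem on $p$-groups [10].

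A word is *$D$-trivial* if its image in $G_D$ is $1$. An example is $a^{m\cdot D!}$, because $\binom Nj=\frac Nj\binom{N-1}{j-1}$.

**Lemma 2.** *Let $w\in A^*$ be $D$-trivial, let $k\ge1$, and let $\square$ be a new letter. For all large $R$ and every $P:(A\cup\{\square\})^R\to\mathbb Z_m^k$ of degree at most $D$, there is a word $x$ that spells $w$ after deleting $\square$ and satisfies $P(x)=P(\square^R)$.*

*Proof.* Expand $P$ in products of letter indicators and substitute $[x_i=\square]=1-\sum_a[x_i=a]$. This gives $P(x)=\sum_{|J|\le D}P_J(x_J)$, where $P_J$ vanishes whenever $x_J$ contains $\square$.

Colour $J$ by the function $P_J:A^{|J|}\to\mathbb Z_m^k$. By Ramsey's theorem there are $|w|$ positions among which the colour of $J$ depends only on $|J|$. Write $w$ in these positions and $\square$ elsewhere. Then, for suitable constants $c_u$,

$$P(x)-P(\square^R)=\sum_{1\le|u|\le D}\binom wu c_u=0.\qquad∎$$

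**Padded graphs.** Let $L$ be regular, with syntactic morphism $\alpha:\Sigma^*\to M$. Write $g\le h$ if $ygz\in\alpha(L)$ implies $yhz\in\alpha(L)$ for all $y,z\in M$. This order is compatible with multiplication.

A *padded graph* for $L$ is a finite directed graph together with a number $s\ge1$. Its vertices are idempotents in $\alpha(\Sigma^s)$. Every edge $a$ from $e$ to $f$ has a value $\alpha(a)\in\alpha(\Sigma^s)$ with $e\,\alpha(a)f=\alpha(a)$. We regard the edge set $A$ as an alphabet and extend $\alpha$ to $A^*$. A *loop* is a closed path, possibly empty. Two graphs will be used.

* If $L$ has a neutral letter, the *one-vertex graph* has $s=1$, the vertex $1$, and $A=\Sigma$.
* In general, choose $s$ with $\alpha(\Sigma^s)=\alpha(\Sigma^{2s})$ and call this semigroup $S$. The *full graph* has all idempotents of $S$ as vertices. It has an edge from $e$ to $f$ for each value in $eSf$.

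For a vertex $e$, the set of values of $D$-trivial loops at $e$ decreases with $D$. Fix $D_0$ from which these sets are constant, and call the limits $K_e$. For words over $A$, write $v\sqsubseteq v'$ if

$$v=a_1\cdots a_j,\qquad v'=w_0a_1w_1\cdots a_jw_j,$$

with every $w_i$ being $D_0$-trivial. This relation is reflexive and transitive. If $v$ and $v'$ are loops at the same vertex, each $w_i$ is a loop at the vertex where it is inserted.

The condition that characterizes definability is the following.

> $(\star)$ Whenever $v\sqsubseteq v'$ are loops at the same vertex and $g=\alpha(v')$ is idempotent, $g\le g\,\alpha(v)\,g$.

## 3 Results

**Theorem 3 (Main Theorem).** *For a regular language $L$, the following are equivalent.*

1. *$L\in\Sigma_2\mathrm{MOD}_m[\mathrm{arb}]$.*
2. *$L$ is coverable.*
3. *The full graph of $L$ satisfies $(\star)$.*
4. *$L\in\Sigma_2\mathrm{MOD}_m[\mathrm{reg}]$.*

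*If $L$ has a neutral letter, one may use the one-vertex graph in (3) and the order alone in (4). In particular,*

$$\Sigma_2\mathrm{MOD}_m[\mathrm{arb}]\cap\mathrm{REG}\cap\mathbf N=\Sigma_2\mathrm{MOD}_m[<]\cap\mathbf N.$$

The proof is in Section 4. An $\mathrm{AND}\circ\mathrm{ANY}_k\circ\mathrm{MOD}_m\circ\mathrm{AND}_d$ circuit of any size accepts a $(k,d)$-system, even if its modular gates have arbitrary accepting sets. Here $\mathrm{ANY}_k$ is an arbitrary gate of fan-in $k$. So the implication from (2) to (4) gives the circuit lower bound stated in the abstract.

### 3.1 Non-definability results

The first consequence is that modular counting cannot replace an innermost existential quantifier, even with the help of an outer existential block.

**Corollary 4.** *Let $L\subseteq\{a,b,c\}^*$ consist of the words with an $a$ between any two $b$'s. Then $L\in\Pi_2[<]$, but $L$ is not coverable for any modulus. Hence it belongs to no $\Sigma_2\mathrm{MOD}_m[\mathrm{arb}]$.*

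*Proof.* The definition of $L$ is a $\Pi_2[<]$ sentence, and $c$ is neutral. In the one-vertex graph, take $v=abba$ and $v'=ab\,a^{m\cdot D_0!}\,ba$. Then $g=\alpha(v')=\alpha(a)$ is an idempotent in $\alpha(L)$, while $g\,\alpha(v)\,g\notin\alpha(L)$. So $(\star)$ fails. ∎

For groups we can allow first-order formulas inside the counting. The resulting class contains all of $\mathrm{AC}^0$. The *word problem* of $G$ is the set of words over $G$ with product $1$.

**Corollary 5.** *The word problem of a finite group $G$ belongs to $\Sigma_2\mathrm{MOD}_m\mathrm{FO}[\mathrm{arb}]$ if and only if $G$ is $m$-nilpotent. In that case it is a Boolean combination of modular sentences that use only the order.*

*Proof.* If $G$ is $m$-nilpotent, the product is determined by finitely many residues $\binom wu\bmod m$. Modular sentences over $<$ express these residues.

Conversely, suppose the word problem is definable. We first show that it is coverable. Label $n$ positions periodically by the elements of $G$. At each position, let a Boolean variable choose between $1$ and the label. The instances of the first-order subformulas become polynomially many circuits of constant depth and polynomial size.

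We use the following consequence of the switching lemma [11, 13]. For such circuits there are constants $\delta>0$ and $d$ with this property: if each variable stays free with probability $n^{\delta-1}$ and is otherwise fixed uniformly at random, then with probability $1-o(1)$ every circuit depends on at most $d$ free variables. Also with probability $1-o(1)$, each of $\lfloor n^{\delta/2}\rfloor$ nearly equal consecutive intervals contains a free position with every label. Fix a restriction with both properties.

A run of at least $|G|$ intervals can be given any product. To see this, follow the set of attainable products along the run, and let $T$ be this set at the start of an interval. If its size does not grow during the interval, then $T$ is invariant under right multiplication by a conjugate of every element. No proper subgroup meets every conjugacy class, so $T=G$.

Divide the intervals into $N=\Theta(n^{\delta/2})$ such runs. In each run, choose one assignment for each element of $G$. As in Lemma 1, the word problem at length $N$ becomes a union of polynomially many $(k,d)$-systems, for a constant $k$. So it is coverable, and the one-vertex graph satisfies $(\star)$.

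Let $w$ be $D_0$-trivial, and let $v$ be the letter $\alpha(w)^{-1}$. Applying $(\star)$ to $v\sqsubseteq wv$ gives $1\le\alpha(v)$, so $\alpha(w)=1$. Thus $G$ is a quotient of $G_{D_0}$. ∎

In particular, no modulus defines the word problem of $A_5$ in this logic. The same holds for $S_3$, although two nested modular quantifiers define its word problem from the order alone.

### 3.2 Deciding definability

**Corollary 6.** *Given a regular language $L$ and $m$, it is decidable whether $L\in\Sigma_2\mathrm{MOD}_m[\mathrm{arb}]$.*

*Proof.* Once the sets $K_e$ are known, the pairs $(\alpha(v),\alpha(v'))$ occurring in $(\star)$ are found by reachability in a finite graph.

Let $R$ be the regular language of loops at $e$ with value $g$. Then $g\in K_e$ exactly when the image of $R$ contains $1$ in every finite $m$-nilpotent quotient of the free group on $A$.

The profinite closure of $R$ in the free group is a computable finite union of sets $uH_1\cdots H_j$, with finitely generated subgroups $H_i$ [16, 19]. It suffices to test each of these sets. In a finite nilpotent group, the image of such a set is the direct product of its projections to the Sylow factors. So we need only test, for each $p\mid m$, whether its pro-$p$ closure contains $1$. That closure is $u\overline H_1\cdots\overline H_j$, and finite generating sets of the closures $\overline H_i$ are computable [20]. Membership in a rational subset of a free group is decidable. ∎

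## 4 Proof of the Main Theorem

Let $X\subseteq\Sigma^\ell$ be nonempty, and cut words of length $n\ell$ into $n$ *segments* of length $\ell$. A *line of reach $\Delta\geq1$* on a set $I$ of segments is a map $\varphi:\Sigma^\ell\to(\Sigma^\ell)^I$ with two properties.

* One fixed segment of $\varphi(a)$ equals $a$.
* Every other segment lies in $X$ for all $a\in\Sigma^\ell$, and depends on at most $\Delta$ positions of $a$.

We call $I$ the *support* of the line and $\varphi(X)\subseteq X^I$ its set of *points*.

**Lemma 7.** *For all $k,d$ there is $\Delta=\Delta(m,k,d)$ with the following property. For every $\ell$ and every nonempty $X\subseteq\Sigma^\ell$ there is $\varepsilon>0$ such that, for all large $n$, every $(k,d)$-system $B\subseteq\Sigma^{n\ell}$ with*

$$|B\cap X^n|\ge2^{-n^\varepsilon}|X|^n$$

*contains all points of a line of reach $\Delta$ on the $n$ segments.*

The proof is in Section 5. We next construct a word that no single constraint can distinguish from all of $X$.

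**Lemma 8.** *Let $v\sqsubseteq v'$ be nonempty loops at a vertex $e$ of a padded graph, and let $g=\alpha(v')$. For all $k,D$ there are $\ell$ and $u\in\Sigma^\ell$ with $\alpha(u)=\alpha(v)$ such that, for $X=\alpha^{-1}(g)\cap\Sigma^\ell$, every $P:\Sigma^\ell\to\mathbb Z_m^k$ of degree at most $D$ satisfies $P(u)\in P(X)$.*

*Proof.* Represent every vertex and edge by a word in $\Sigma^s$ of the same value. Let $x$ be a word over $A\cup\{\square\}$ whose edges form a nonempty loop at $e$. Define $\widehat x$ by replacing each edge by its representative, and each $\square$ by the representative of the current vertex. Then $\alpha(\widehat x)$ is the value of the loop.

On such words, the indicator that $x_i=\square$ and the current vertex is $f$ equals

$$[e=f]+\sum_{j<i}[x_j\text{ enters }f]-\sum_{j\le i}[x_j\text{ leaves }f].$$

So every letter indicator of $\widehat x$ is given by a map of degree at most one in $x$. It follows that $P(\widehat x)$ agrees with a map $\widetilde P(x)$ of degree at most $D$, defined on all words $x$ of the given length.

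Write $v=a_1\cdots a_j$ and $v'=w_0a_1\cdots a_jw_j$. By the choice of $D_0$, we may assume that every loop $w_i$ is $D$-trivial, without changing its value. Take $R$ large enough for Lemma 2 and all the $w_i$. Put

$$x=\square^Ra_1\square^R\cdots a_j\square^R,\qquad u=\widehat x.$$

Given $P$, apply Lemma 2 to $\widetilde P$ in each gap in turn, with the other positions fixed. This inserts every $w_i$ and leaves the value of $\widetilde P$ unchanged. The resulting word $x'$ satisfies $\widehat{x'}\in X$ and $P(\widehat{x'})=P(u)$. ∎

**Lemma 9.** *If a regular language $L$ is coverable, every padded graph for $L$ satisfies $(\star)$.*

*Proof.* Let $k,d$ witness coverability, and let $v,v',g$ be as in $(\star)$. The inequality is trivial if $v$ is empty. Otherwise take $\Delta$ from Lemma 7, and then take $\ell,u,X$ from Lemma 8 with $D=d\Delta$.

Suppose that $\alpha(y)\,g\,\alpha(z)\in\alpha(L)$ for words $y,z$, and fix $o\in X$. Since $g$ is idempotent, $yo\,X^n\,oz\subseteq L$. Substitute the fixed prefix and suffix into the systems that cover $L$ at this length. For large $n$, one of the resulting systems $B$ satisfies the density hypothesis of Lemma 7. Hence $\varphi(X)\subseteq B$ for a line $\varphi$ of reach $\Delta$.

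Consider a constraint $P(x)\in C$ of $B$. The map $P\circ\varphi$ has degree at most $d\Delta$ on $\Sigma^\ell$, so

$$P(\varphi(u))\in P(\varphi(X))\subseteq C.$$

Thus $\varphi(u)\in B$, and $yo\,\varphi(u)\,oz\in L$. One segment of $\varphi(u)$ has value $\alpha(v)$, and all others have value $g$. Therefore $\alpha(y)\,g\,\alpha(v)\,g\,\alpha(z)\in\alpha(L)$. ∎

The third step constructs formulas, first on paths.

**Lemma 10.** *Suppose a padded graph satisfies $(\star)$. For every $t\in M$ there is a language $U_t\in\Sigma_2\mathrm{MOD}_m[<]$ over $A$ such that every nonempty path $w$ satisfies*

$$\alpha(w)=t\ \Longrightarrow\ w\in U_t\ \Longrightarrow\ t\le\alpha(w).$$

*Proof.* The relation $\sqsubseteq$ is a well-quasi-order. Indeed, label each letter of a word by the image in $G_{D_0}$ of the preceding prefix. By Higman's lemma, in every infinite sequence some labelled word embeds in a later one with the same total image. Cancellation in $G_{D_0}$ shows that every gap of this embedding is trivial.

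For a fixed $v$, the set $\{v':v\sqsubseteq v'\}$ is defined by guessing the positions of $v$ and testing the gaps with modular formulas. Every upward closed set is a finite union of such sets. Its complement therefore has a definition of the form $\forall\bar y\,\theta$.

For a vertex $e$ and an idempotent $g$, let $T_{e,g}$ be the complement of the upward closure of

$$\{v: v\text{ is a loop at }e\text{ and }g\not\le g\,\alpha(v)\,g\}.$$

By $(\star)$, it contains every loop at $e$ of value $g$. Every loop $v$ at $e$ that it contains satisfies $g\le g\,\alpha(v)\,g$.

The *type* of a nonempty path is the triple of its source, value and target. The types form a finite semigroup, after adding a zero for words that are not paths. Simon's theorem [21] gives every word a factorization tree of bounded height. Its leaves are letters, and each inner node has either two children or children that all have the same idempotent type.

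For a nonzero type $\tau$, let $U_{\tau,0}$ be the set of edges of that type, and put

$$U_{\tau,i+1}=U_{\tau,i}\ \cup\bigcup_{\tau_1\tau_2=\tau}U_{\tau_1,i}U_{\tau_2,i}\ \cup\ U_{\tau,i}\,T_{e,g}\,U_{\tau,i}.$$

The last term is present only when $\tau=(e,g,e)$ is idempotent. These languages are in $\Sigma_2\mathrm{MOD}_m[<]$. For a concatenation, guess the cuts and relativize all quantifiers, including the modular ones.

By induction, $U_{\tau,i}$ contains every path of type $\tau$ that has a tree of height at most $i$. Also by induction, every path in $U_{\tau,i}$ has the endpoints of $\tau$, and its value is at least that of $\tau$. For the last term this holds because the middle factor is a loop at $e$ lying in $T_{e,g}$. Take $i$ to be the bound in Simon's theorem, and let $U_t$ be the union over all types of value $t$. ∎

*Proof of Theorem 3.* Lemmas 1 and 9 give (1)⇒(2)⇒(3), and (4)⇒(1) is immediate. In the one-vertex graph every word is a path, so $(\star)$ gives $L=\bigcup_{t\in\alpha(L)}U_t$. This proves the neutral letter version.

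It remains to derive (4) from $(\star)$ for the full graph. Write a word as $w=b_1\cdots b_Nb'$, where $|b_i|=s$ and $|b'|<s$. Let $\kappa=|S|+1$. *Mark* an index $i\ge\kappa$ if $\alpha(b_{i-\kappa+1}\cdots b_i)$ is fixed under right multiplication by an idempotent of $S$. Choose such an idempotent $e_i$ as a function of these $\kappa$ blocks.

Any $\kappa$ consecutive indices $j+1,\dots,j+\kappa$ in $[\kappa,N]$ include a mark. Indeed, two of the values $\alpha(b_{j+1}\cdots b_i)$ coincide. That value is fixed by an element of $S$, and hence by its idempotent power.

To consecutive marks $i<j$ assign the edge from $e_i$ to $e_j$ of value $e_i\,\alpha(b_{i+1}\cdots b_j)\,e_j$. Place it at the last position of $b_j$. For all sufficiently long $w$, these edges form a nonempty path $\pi$. A prefix that ends at a mark absorbs the idempotent of that mark. Hence

$$\alpha(w)=\alpha(y)\,\alpha(\pi)\,\alpha(z),$$

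where $y$ is the prefix through the first mark and $z$ is the suffix after the last. By Lemma 10, $w\in L$ exactly when $\pi\in U_t$ for some $t$ with $\alpha(y)\,t\,\alpha(z)\in\alpha(L)$.

The words $y,z$ are determined by $|w|\bmod s$ and by boundedly many letters at the two ends. Existential formulas over $\mathrm{reg}$ specify them, and also handle the finitely many short words.

Whether a position carries a given edge depends on its residue modulo $s$ and on a bounded number of preceding positions. The tuple of these predecessors is unique and has a quantifier-free definition over $\mathrm{reg}$, if we repeat the first position when it is reached. In the sentence for $U_t$, quantify this tuple together with each variable, in the same block, and relativize to positions that carry edges. Uniqueness preserves the modular counts. The result is a sentence of $\Sigma_2\mathrm{MOD}_m[\mathrm{reg}]$. ∎

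## 5 Proof of Lemma 7

Fix $k,d,\ell,X$, an element $o\in X$, and a family of constraints defining $B$.

A *cube* of dimension $N$ and reach $\Delta$ is given by $N$ lines of reach $\Delta$ with disjoint supports, and a fixed element of $X$ in each remaining segment. We also regard it as a subset of $X^n$, the product of the point sets of its lines and the fixed segments. Its support is the union of the supports of its lines. The set $X^n$ is a cube of dimension $n$ and reach $1$.

A *subcube* of $\Omega$ is a cube contained in $\Omega$ whose support is a union of supports of lines of $\Omega$. Its *translates* in $\Omega$ are the subcubes with the same lines. A subcube is *good in $\Omega$* if every constraint holds throughout some translate. The translate may depend on the constraint.

We shall cover almost all of $B\cap\Omega$ by good subcubes. We then show that a sufficiently long chain of cubes, each good in the previous one, ends inside $B$. The required length is independent of $X$, and this is what bounds the reach.

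### 5.1 The values of one polynomial map

**Lemma 11.**

1. *There is $r=r(m,k,d)$ such that every $P:\{0,1\}^r\to\mathbb Z_m^k$ of degree at most $d$ has $P(z)=P(0)$ for some $z\ne0$.*
2. *There is $c=c(m,k,d,|X|)>0$ such that a constraint that fails somewhere on a cube fails on at least a $c$ fraction of it.*

*Proof.* The first claim is Lemma 2 with $\square=0$ and $w=1^{m\cdot d!}$.

For the second, parametrize the cube by $X^N$. The map $P$ of the constraint has degree at most $d$ in the parameters. Let $Z$ be a nonempty fibre of $P$, of density $\mu$.

Choose $x,x'\in X^N$ and a colouring of the coordinates with $r$ colours, all uniformly and independently. For $z\in\{0,1\}^r$, let $x^z$ agree with $x'$ on the colours $j$ with $z_j=1$, and with $x$ elsewhere. By the first claim, $x\in Z$ implies $x^z\in Z$ for some $z\neq0$.

For fixed $z\ne0$, the word $x^z$ arises from $x$ by resampling each coordinate independently with probability $|z|/r$. Hypercontractivity in finite product spaces [1] gives $\Pr[x\in Z,\ x^z\in Z]\le\mu^{1+\beta}$, where $\beta>0$ depends only on $|X|$ and $r$. Hence $\mu\le2^r\mu^{1+\beta}$, and $\mu\ge2^{-r/\beta}$. ∎

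### 5.2 Making a sum constant

**Lemma 12.** *For $t\ge1$ and $0<\eta<1/2$ there is $K$, bounded by a polynomial in $t$ and $\log(1/\eta)$, with the following property. Let $\varphi_1,\dots,\varphi_K$ be lines of reach $\Delta$ with disjoint supports. Let $Q_i$ be a map of degree at most $d$ from the words on the support of $\varphi_i$ to $\mathbb Z_m^t$. Then all but an $\eta$ fraction of $\prod_i\varphi_i(X)$ can be partitioned into point sets of lines of reach $d\Delta$, on each of which $\sum_iQ_i$ is constant. The polynomial depends only on $m,\ell,X$.*

*Proof.* One of the lines will move freely, and the others will compensate for it.

Put $f_i=Q_i\circ\varphi_i$. This map has degree at most $d\Delta$ on $\Sigma^\ell$. Let $H_i$ be the subgroup generated by the differences $f_i(a)-f_i(a')$ for $a,a'\in X$.

Fix $\gamma\in(0,1)$ that bounds the absolute value of every average of $|X|$ $m$th roots of unity that are not all equal. Choose the least $\nu\geq1$ with $2^{\ell+1}m^t\gamma^\nu\le\eta$, and set $K=2^\ell\nu mt+1$.

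Start with all indices in a pool. Remove at most $mt$ indices whose groups $H_i$ generate the same group as those of the whole pool. This is possible because subgroup chains in $\mathbb Z_m^t$ have length at most $mt$. Do this $2^\ell\nu$ times, and choose a remaining index $j$. Each removed batch generates a group containing $H_j$.

Write $f_j=\sum_Jf_{j,J}$, where $J$ ranges over the sets of at most $d\Delta$ of the $\ell$ positions, and $f_{j,J}$ depends only on $J$. Give each $J$ its own $\nu$ batches, with union $I_J$. Define

$$\sigma_J(y)=\sum_{i\in I_J}f_i(y_i)\qquad(y\in X^{I_J}).$$

Let $\chi$ be a character that is nontrivial on $H_j$. Every batch contains an index $i$ for which $\chi\circ f_i$ is nonconstant on $X$. So $|\mathbb E_y\,\chi(\sigma_J(y))|\le\gamma^\nu$. By Fourier inversion, $\Pr[\sigma_J=b]$ differs by at most $\gamma^\nu$ from its average over the coset $b+H_j$.

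Trim each fibre of $\sigma_J$ to the smallest fibre size in its coset. This removes at most a $2m^t\gamma^\nu$ fraction of $X^{I_J}$. Call the remainder $Y_J$, and number the elements of each trimmed fibre. For $y\in Y_J$ and $b\in H_j$, let $y\oplus b$ be the element with the same number in the fibre over $\sigma_J(y)+b$. For each $b$ this is a permutation of $Y_J$.

Since $m$ is squarefree, there is a homomorphism $\pi:\mathbb Z_m^t\to H_j$ that is the identity on $H_j$. Choose $y_J\in Y_J$ for each $J$, and fix parameters in $X$ for all indices outside $\{j\}\cup\bigcup_JI_J$. These choices define a line as follows. On input $a\in\Sigma^\ell$, give $\varphi_j$ the parameter $a$, and give the lines indexed by $I_J$ the parameters

$$y_J\oplus\bigl(-\pi f_{j,J}(a)\bigr).$$

These parameters lie in $X$ and depend on at most $d\Delta$ positions of $a$. So the new line has reach $d\Delta$.

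Along it, $\sum_iQ_i$ equals $f_j(a)-\pi f_j(a)$ plus a constant. This is constant for $a\in X$, by the definition of $H_j$. For each fixed $a\in X$, the shifts permute $\prod_JY_J$. Hence the lines have disjoint point sets, and they cover everything that was not trimmed. The trimmed fraction is at most $2^\ell\cdot2m^t\gamma^\nu\le\eta$. ∎

### 5.3 Finding good subcubes

**Lemma 13.** *There is an integer $C=C(m,k,d,\ell,X)\geq1$ with the following property. Let $N\ge2$, and let $\Omega$ be a cube of reach $\Delta$ and dimension at least $N^C$. Then all but $2^{-N}|\Omega|$ points of $B\cap\Omega$ are covered by disjoint good subcubes of dimension $N$ and reach $d^d\Delta$.*

*Proof.* We ask questions about an unknown word of $\Omega$. The possible sequences of answers form a decision tree.

At each node we maintain a subcube $\Omega'$ and lists $E_1,\dots,E_d$ of equations over $\mathbb Z_m$. The words that reach the node are exactly the points of $\Omega'$ satisfying all the equations. We call this set the *cell*. Some lines of $\Omega'$ are lines of $\Omega$ that have not yet been used. These lines and their positions are *fresh*. The list $E_h$ is *clean* if its equations have degree at most $h$ and involve only fresh positions. Initially $\Omega'=\Omega$, all lines are fresh, and the lists are empty.

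The parameters $R,t_h,\eta_h,K_h$ are fixed at the end of the proof. The list $E_h$ will never have more than $t_h$ equations.

**Producing one line.** We define procedures $\mathrm{Free}(h)$ for $0\le h\le d$. The procedure starts with $E_1,\dots,E_h$ clean. Unless it aborts, it replaces some fresh lines by one non-fresh line of reach $d^h\Delta$, and it ends with $E_1,\dots,E_h$ clean again. It adds equations only to lists below $E_h$, and it does not touch the lists above $E_h$.

The procedure $\mathrm{Free}(0)$ takes a fresh line and declares it used.

For $h\ge1$, write $E_h$ as a single equation $P_0=b$ with values in $\mathbb Z_m^{t_h}$, padding with zeros. For $i=1,\dots,K_h$ do the following.

1. Call $\mathrm{Free}(h-1)$ and obtain a line $\varphi_i$. Let $v$ denote the letters at the positions that are still fresh. The map $P_{i-1}$ involves only $v$ and the support of $\varphi_i$.
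2. Put $P_i(v)=P_{i-1}(\varphi_i(o),v)$.
3. For every $a\in X$, ask for the value $f_i(a)$ of $P_{i-1}(\varphi_i(a),v)-P_i(v)$ at the unknown word. Record the answers in $E_{h-1}$.

The differences in step 3 have degree at most $h-1$ in $v$, because the terms that avoid the support of $\varphi_i$ cancel. So $E_{h-1}$ stays clean. For $h=1$ the differences are constants, and nothing needs to be recorded.

After the loop, every point of $\Omega'$ that satisfies the lists below $E_h$ also satisfies

$$P_0=\sum_{i=1}^{K_h}f_i(a_i)+P_{K_h}(v),\tag{1}$$

where $a_i$ is its parameter on $\varphi_i$. Moreover, each $f_i$ agrees on $X$ with $Q_i\circ\varphi_i$ for some $Q_i$ of degree at most $d$. To obtain $Q_i$, substitute into $P_{i-1}-P_i$ the first value of $v$ that is consistent with the answers.

Apply Lemma 12 with $t_h$ and $\eta_h$. Ask which of the resulting lines contains the unknown word's restriction to their support, and abort if none does. Replace $\varphi_1,\dots,\varphi_{K_h}$ in $\Omega'$ by that line. The sum in (1) is now a constant $b'$. Rewrite $E_h$ as $P_{K_h}(v)=b-b'$. This list is clean, and it is equivalent to the old one on the points of $\Omega'$ satisfying the lower lists. This completes $\mathrm{Free}(h)$.

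**The main loop.** Perform at most $R$ rounds. In each round, call $\mathrm{Free}(d)$ exactly $N$ times. All lists are then clean, so the cell is a disjoint union of translates of a subcube formed by the $N$ new lines. If this subcube is good in $\Omega$, output those translates and stop.

Otherwise some constraint fails somewhere on every translate. By Lemma 11 it fails on at least a $c$ fraction of the cell. Ask for the parameters of the $N$ new lines and fix them. Then ask for the value of the constraint's polynomial map. It now involves only fresh positions, so record it as $k$ equations in $E_d$. If the constraint fails, discard the cell, which is disjoint from $B$. If it holds, begin the next round.

Each round lets at most a $1-c$ fraction of the words continue. At most $(1-c)^R|\Omega|$ words therefore survive all $R$ rounds.

**Aborted words.** Fix $h\geq1$. The *hull* of a node is the set of points of $\Omega'$ that satisfy $E_1,\dots,E_{h-1}$. It contains the cell, and rewriting a list does not change it. A question recorded in $E_h,\dots,E_d$ has at most $m$ answers per equation, and it leaves the hull unchanged. For every other question, the hulls of the children are disjoint subsets of the parent's hull. Consequently, a word lies in the hulls of at most $m^{t_h+\dots+t_d}$ pairwise incomparable nodes.

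At the last question of $\mathrm{Free}(h)$, the lower lists are clean. The hull therefore has $\prod_i\varphi_i(X)$ as a direct factor, and the number of words aborted there is at most $\eta_h$ times its size. For each $j$, the nodes at which the $j$th call of $\mathrm{Free}(h)$ asks its last question are pairwise incomparable. If every branch makes at most $n_h$ such calls, the number of words aborted at level $h$ is at most

$$n_h\,\eta_h\,m^{t_h+\dots+t_d}\,|\Omega|.$$

**Parameters.** Put $R=\lceil(N+1)/c\rceil$, $n_d=RN$ and $t_d=kR$. For $h=d,\dots,1$ in this order, set

$$\eta_h=\frac{2^{-N-1}}{d\,n_h\,m^{t_h+\dots+t_d}},$$

let $K_h$ be given by Lemma 12 for $t_h$ and $\eta_h$, and put

$$n_{h-1}=n_hK_h,\qquad t_{h-1}=|X|\,t_h\,n_{h-1}.$$

These numbers bound the calls and the list lengths as required. Since $d$ is fixed, all of $n_h$, $t_h$, $K_h$ and $\log(1/\eta_h)$ are polynomially bounded in $N$. The procedure uses at most $n_0$ fresh lines, and $n_0\le N^C$ for a suitable $C$.

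Aborts lose at most $2^{-N-1}|\Omega|$ words. Surviving all rounds loses at most the same number. Every other point of $B\cap\Omega$ lies in an output cube. ∎

### 5.4 Constructing the line

*Proof of Lemma 7.* Take $r$ from Lemma 11 and $C$ from Lemma 13. Put $\varepsilon=C^{-r}/2$ and $N=\lfloor n^{2\varepsilon}\rfloor$.

Apply Lemma 13 to $X^n$, then to each resulting cube, and so on for $r$ stages. Use the successive dimensions $N^{C^{r-1}},\dots,N^C,N$. In total at most $r2^{-N}|X|^n$ points of $B\cap X^n$ are lost. For large $n$ this is less than $|B\cap X^n|$. So there is a chain

$$X^n=\Omega_0\supseteq\Omega_1\supseteq\dots\supseteq\Omega_r$$

in which each cube is good in its predecessor. The last cube has reach $\Delta=d^{dr}$, which depends only on $m,k,d$.

We claim that $\Omega_r\subseteq B$. Fix $y\in\Omega_r$ and a constraint, with polynomial map $P$. For each $j$, choose a translate $\Omega_j'$ of $\Omega_j$ in $\Omega_{j-1}$ on which the constraint holds. Let $J_j$ be the support of $\Omega_{j-1}$ minus the support of $\Omega_j$. The sets $J_j$ are disjoint, and $\Omega_j'$ differs from $\Omega_j$ only in its fixed segments on $J_j$.

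For $z\in\{0,1\}^r$, obtain $y^z$ from $y$ by writing the fixed segments of $\Omega_j'$ on $J_j$ whenever $z_j=1$. Make these replacements in decreasing order of $j$. Before step $j$ the word lies in $\Omega_j$. After that step it lies in $\Omega_j$ or $\Omega_j'$, and hence in $\Omega_{j-1}$.

For $z\ne0$, it follows that $y^z\in\Omega_j'$, where $j$ is the least index with $z_j=1$. So $y^z$ satisfies the constraint. Since the $J_j$ are disjoint, the map $z\mapsto P(y^z)$ has degree at most $d$. Lemma 11 gives $P(y)=P(y^z)$ for some $z\neq0$. Thus $y$ satisfies the constraint, which proves the claim.

Finally, fix the parameters of all but one line of $\Omega_r$. Together with the fixed segments, the remaining line is a line of reach $\Delta$ on all $n$ segments, and its points lie in $B$. ∎

## 6 Discussion

For two ordinary quantifier blocks over one modular block, arbitrary numerical predicates define no regular language beyond those obtained from regular predicates. Composite moduli cause no exception. Since the proof bounds only the top fan-in, the conclusion persists when the conjunctions have unlimited size.

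We have not separated $\mathrm{CC}^0$ from $\mathrm{ACC}^0$, or $\mathrm{ACC}^0$ from $\mathrm{NC}^1$. The point at which the argument stops is Lemma 11. A third ordinary block produces constraints that can fail on a single word. A second modular block, with a different prime, produces constraints that can fail on an inverse polynomial fraction of the words. In both cases the constant lower bound on the failure probability is lost. Straubing's conjecture for three ordinary blocks over a composite modular block is the next case to decide.
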